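\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pless}{\preccurlyeq}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp bounds for Gaussian random sums on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arbitrary countable rooted tree $\TT$, two arbitrary weights $\alpha,\sigma$ on it, independent standard Gaussian variables $Z(u)$, and the process
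\[
G(v)=\sigma(v)\sum_{u\pless v}\alpha(u)Z(u),\quad v\in\TT.
\]
We give a deterministic formula for $\E\sup_v|G(v)|$. Its leading constant is exactly $1$, and its error is at most a numerical multiple of the largest standard deviation, which is optimal. For weights depending only on the generation, we then determine all the trees on which the explicit boundedness criterion of Han, Qiu and Wang is valid. We also find the best leading constants in their two-sided estimate, and we settle the two-weight problem of Lifshits and Linde on homogeneous trees without regularity assumptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian random sums on trees}
Throughout, $\TT$ is a countable tree with root $\rho$. Leaves and infinite degrees are allowed. We write $u\pless v$ if $u$ lies on the path from $\rho$ to $v$, we denote the generation of $v$ by $|v|$, and we put $\TT_u=\{w: u\pless w\}$. The \emph{branch} of $v$ is the sequence $v_1,\dots,v_{|v|}=v$ of vertices with $v_k\pless v$ and $|v_k|=k$. Take independent $N(0,1)$ variables $(Z(u))_{u\in\TT}$ and functions $\alpha,\sigma:\TT\to\R$. We assume $\alpha(\rho)=0$, which can always be arranged by adding a new root. Set
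\[
S(v)=\sum_{u\pless v}\alpha(u)Z(u),\qquad V(v)=\sum_{u\pless v}\alpha(u)^2,\qquad G(v)=\sigma(v)S(v),
\]
and
\[
M^*=\sup_{v\in\TT}|G(v)|,\qquad M^+=\sup_{v\in\TT}|\sigma(v)|S(v),\qquad \Delta=\sup_{v\in\TT}|\sigma(v)|\sqrt{V(v)}.
\]
The weights are called \emph{radial} if $\alpha(v)=\alpha_{|v|}$ and $\sigma(v)=\sigma_{|v|}$.

Han, Qiu and Wang \cite[Theorem 1.1]{HQW} treated $\sigma\equiv1$ and radial $\alpha\in\ell^2$, on trees where the number $D(v)$ of children satisfies
\begin{equation}\label{degrees}
2\le D_{min}\le D(v)\le D_{max}<\infty .
\end{equation}
They proved that almost sure boundedness, and almost sure uniform convergence along rays, are both equivalent to
\[
Q(\alpha):=\sum_{n=1}^\infty\Big(\frac1n\sum_{k\ge n}\alpha_k^2\Big)^{1/2}<\infty,
\]
and that, for some numerical constants $c_1,c_2>0$,
\begin{equation}\label{HQW-bound}
c_1\sqrt{\log D_{min}}\,Q(\alpha)\le\|M^*\|_{L^2}\le c_2\sqrt{\log D_{max}}\,Q(\alpha).
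\end{equation}
They also have a criterion for trees with $D(v)\ge2$ in which the numbers $\log D(v)$ are uniformly comparable within each generation. Earlier, Lifshits and Linde \cite{LL} had asked which pairs $(\alpha,\sigma)$, with $\sigma$ non-increasing, make $G$ bounded. On general trees they gave a necessary and a sufficient entropy condition, which do not match. On the binary tree they answered the question for radial weights under regularity assumptions on $\alpha$.

The theory of majorizing measures of Fernique \cite{F75,F76} and Talagrand \cite{T87} determines $\E M^*$ up to a multiplicative constant; see \cite{Zadik} for a recent proof. The exact leading order has been found in special models. For identically distributed increments on a general tree, see Lyons and Pemantle \cite{LP}. For homogeneous trees with a fixed macroscopic variance profile, see Bovier and Kurkova \cite{BK}, Fang and Zeitouni \cite{FZ1}, Ouimet \cite{Ouimet} and Mallein \cite{Mallein}. Recent boundedness results for discounted non-Gaussian sums on Galton--Watson trees are in \cite{AHS,Zhang}.

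Theorem \ref{thm-main} below removes the multiplicative constants and every assumption on the tree and the weights. On a general tree its formula is variational. For radial weights it leads to explicit statements, and Theorem \ref{thm-class} replaces \eqref{degrees} by a condition on the tree which is necessary as well as sufficient.

\subsection{Main results}
The letter $C$ stands for numerical constants, which may change from line to line, and $\|\cdot\|$ is the Euclidean norm.

A \emph{profile} is a sequence $h=(h_k)_{k=1}^n$ with $0\le h_1\le\dots\le h_n<\infty$. We call $a\in\R^n$ \emph{$h$-admissible} if $\frac12\sum_{j\le k}a_j^2\le h_k$ for every $k\le n$. For $\beta\in\R^n$ put
\begin{equation}\label{def-F}
F(\beta;h)=\max\{\beta\cdot a:\ a\text{ is $h$-admissible}\},
\end{equation}
with $F=0$ if $n=0$. This optimization problem is familiar from \cite{BK,Mallein}, and so is its solution, which we recall in the Appendix. Namely, let $V_k=\sum_{j\le k}\beta_j^2$, and let $\varphi$ be the largest convex function on $[0,V_n]$ with $\varphi(0)\le0$ and $\varphi(V_k)\le h_k$ for all $k$. Then
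\begin{equation}\label{F-explicit}
F(\beta;h)=\int_0^{V_n}\sqrt{2\varphi'(s)}\,ds.
\end{equation}

If $\nu$ is a measure of mass at most $1$ on the vertices of $\TT$ and $\nu(\TT_v)>0$, let
\[
F_\nu(v)=F\Big(\big(\alpha(v_k)\big)_{k=1}^{|v|};\ \big(-\log\nu(\TT_{v_k})\big)_{k=1}^{|v|}\Big).
\]
Finally, define
\begin{equation}\label{def-Gamma}
\Gamma=\inf_\mu\,\sup_{v\in\TT}\,|\sigma(v)|\,F_{\mu^v}(v).
\end{equation}
Here $\mu$ runs over the probability measures on $\TT$ that charge every vertex, and $\mu^v$ is the restriction of $\mu$ to $\{w:|\sigma(w)|\ge|\sigma(v)|/2\}$, without normalization. When $\sigma\equiv1$, this is simply $\Gamma=\inf_\mu\sup_vF_\mu(v)$.

\begin{theorem}\label{thm-main}
For every countable rooted tree and all weights $\alpha,\sigma$, the process $G$ is almost surely bounded if and only if $\Delta<\infty$ and $\Gamma<\infty$. In that case
\begin{equation}\label{main-bound}
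\Gamma-C\Delta\le\E M^+\le\E M^*\le\|M^*\|_{L^2}\le\Gamma+C\Delta.
\end{equation}
\end{theorem}

\begin{remark}
The order of the error is optimal, even when $\Gamma/\Delta\to\infty$. Let the root have one child, which has $N$ children, and let $\alpha=\sigma=1$ off the root. Then $\Delta=\sqrt2$, $\Gamma=\sqrt{2\log N}$, and $M^*-\Gamma$ converges in law to $|N(0,1)|$ as $N\to\infty$. In particular no deterministic quantity approximates $M^*$ to within $o(\Delta)$.
\end{remark}

Each choice of $\mu$ in \eqref{def-Gamma} gives an upper bound for $\E M^*$. Lower bounds of the same accuracy come from a dual formula.

\begin{corollary}\label{cor-dual}
Let $\sigma\equiv1$ and $\Delta<\infty$. Put $\Gamma_*=\sup_\nu\sum_v\nu(v)F_\nu(v)$, where $\nu$ runs over the finitely supported probability measures on $\TT$. Then $\Gamma-C\Delta\le\Gamma_*\le\Gamma+\sqrt2\Delta$.
\end{corollary}

In the remaining statements $\TT$ is locally finite and without leaves. Let $\partial\TT$ be the compact space of rays $\xi=(\rho,\xi_1,\xi_2,\dots)$, and put
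\[
\Sigma_N=\sup_{\xi\in\partial\TT}\ \sup_{N\le n\le m}\Big|\sum_{k=n}^m\alpha(\xi_k)Z(\xi_k)\Big|.
\]
For $\sigma\equiv1$ we consider the three properties studied in \cite{HQW}:
\begin{itemize}
\item[(1)] $M^*<\infty$ almost surely;
\item[(2)] $\E\Sigma_N^2\to0$ as $N\to\infty$;
\item[(3)] with probability one, $\sum_k\alpha(\xi_k)Z(\xi_k)$ converges uniformly on $\partial\TT$.
\end{itemize}

\begin{corollary}\label{cor-unif}
Let $\sigma\equiv1$, and let $\Gamma_N,\Delta_N$ correspond to the weight $\alpha(v)\mathbf 1(|v|\ge N)$. Each of $(2)$ and $(3)$ is equivalent to $\Gamma_N+\Delta_N\to0$, and each implies $(1)$.
\end{corollary}

We now turn to radial weights. Let $N_n$ be the size of the $n$-th generation. Put $\ell_0=0$, $\ell_n=1+\log N_n$ for $n\ge1$, and introduce the Dudley-type sum
\[
Q_\TT(\alpha)=\sum_{n=1}^\infty\big(\sqrt{\ell_n}-\sqrt{\ell_{n-1}}\big)\Big(\sum_{k\ge n}\alpha_k^2\Big)^{1/2}.
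\]
For a Borel probability measure $\nu$ on $\partial\TT$, let $H_n(\nu)$ be the Shannon entropy of $\xi_n$ under $\nu$.

\begin{theorem}\label{thm-class}
Let $\TT$ be locally finite and without leaves, and let $\sigma\equiv1$.
\begin{itemize}
\item[(a)] If $\alpha$ is radial and $Q_\TT(\alpha)<\infty$, then $(1)$, $(2)$ and $(3)$ hold.
\item[(b)] Property $(1)$ implies $Q_\TT(\alpha)<\infty$ for every radial $\alpha\in\ell^2$ if and only if some probability measure $\nu$ on $\partial\TT$ satisfies
\begin{equation}\label{regular}
\inf_{n\ge1}\frac{1+H_n(\nu)}{1+\log N_n}>0.
\end{equation}
\item[(c)] Property $(1)$ is equivalent to $Q(\alpha)<\infty$ for every radial $\alpha\in\ell^2$ if and only if
\begin{equation}\label{exact-class}
\sup_{n\ge1}\frac{\log N_n}{n}<\infty\quad\text{and}\quad\liminf_{n\to\infty}\frac{H_n(\nu)}{n}>0\ \text{ for some }\nu.
\end{equation}
In that case $(2)$ and $(3)$ are also equivalent to $Q(\alpha)<\infty$.
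\end{itemize}
\end{theorem}

\begin{remark}
All the trees in \cite{HQW} satisfy \eqref{regular}, for the measure that splits its mass equally at each vertex. By the max-flow min-cut theorem, \eqref{exact-class} holds for every tree of at most exponential growth whose branching number exceeds $1$.

For examples of the opposite kind, attach non-branching rays to one fixed ray, $m_n$ of them having their first vertex in generation $n$. If $m_n=2^{n-1}$, then $N_n=2^n$. The boundary is countable, so $H_n(\nu)=o(n)$ for all $\nu$, and \eqref{regular} fails. If $m_n=\lfloor\exp(4^n)\rfloor$ and $\alpha_k=2^{-k}$, then (1) holds and (3) fails. Indeed, along each of the $m_n$ rays the partial sums leave $[-2,2]$ with probability at most $2\exp(-\frac324^n)$, so the Borel--Cantelli lemma gives (1). But the largest of their $m_n$ first terms tends to $\sqrt2$.
\end{remark}

A tree is \emph{spherically symmetric} if $D(v)$ depends only on $|v|$. On such trees no optimization over measures is needed, and the error term can be refined. Put $M_n=\max_{|v|=n}S(v)$ and $\alpha^{(n)}=(\alpha_1,\dots,\alpha_n)$, extended by zeros when necessary. For a profile $h$ and $\beta\in\R^n$, let
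\[
R(\beta;h)=\min\Big\{\|\beta\|,\ (1+h_n)^{1/6}\Big(\sum_{k=1}^n\frac{\beta_k^2}{(1+h_k)^{2/3}}\Big)^{1/2}\Big\}.
\]

\begin{theorem}\label{thm-sym}
Let $\TT$ be spherically symmetric, let $\alpha$ be radial, and let $h=(\log N_k)_{k=1}^n$. Then
\begin{equation}\label{sym-bound}
F(\alpha^{(n)};h)-C\,R(\alpha^{(n)};h)\le\E M_n\le F(\alpha^{(n)};h).
\end{equation}
On the $d$-ary tree, $d\ge2$, the error is at most $Cn^{1/3}\max_{k\le n}|\alpha_k|$.
\end{theorem}

No regularity of the variances is assumed here. The exponent $1/3$ cannot be lowered: by the main theorem of \cite{Mallein}, the correction has order $n^{1/3}$ when $\alpha_k=f(k/n)$ with $f$ smooth, $f>0$ and $f'<0$.

Our last statement concerns the trees \eqref{degrees}. Let
\[
\Lambda_n(\alpha)=F\big(\alpha^{(n)};(k/2)_{k=1}^n\big)=\max\Big\{\sum_{k\le n}\alpha_ka_k:\ \sum_{j\le k}a_j^2\le k\text{ for all }k\le n\Big\}.
\]
This number is explicit by \eqref{F-explicit}. We show in the Appendix that
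\begin{equation}\label{Lambda-Q}
\tfrac12Q(\alpha^{(n)})\le\Lambda_n(\alpha)\le Q(\alpha^{(n)})+\|\alpha^{(n)}\|.
\end{equation}

\begin{corollary}\label{cor-two}
Let $\TT$ satisfy \eqref{degrees}, and let $\alpha,\sigma$ be arbitrary radial weights. Then $G$ is almost surely bounded if and only if
\[
\sup_{n\ge1}\,|\sigma_n|\sum_{l=1}^n\Big(\frac1l\sum_{k=l}^n\alpha_k^2\Big)^{1/2}<\infty.
\]
In that case, with $\Lambda=\sup_n|\sigma_n|\Lambda_n(\alpha)$,
\begin{equation}\label{two-bound}
\sqrt{2\log D_{min}}\,\Lambda-C\Delta\le\E M^*\le\|M^*\|_{L^2}\le\sqrt{2\log D_{max}}\,\Lambda+C\Delta.
\end{equation}
\end{corollary}

\begin{remark}\label{rem-constants}
For $\sigma\equiv1$, \eqref{Lambda-Q} and \eqref{two-bound} sharpen \eqref{HQW-bound} to
\[
\sqrt{\tfrac12\log D_{min}}\,\big(Q(\alpha)-C\|\alpha\|\big)\le\|M^*\|_{L^2}\le\sqrt{2\log D_{max}}\,\big(Q(\alpha)+C\|\alpha\|\big).
\]
Neither $\frac12$ nor $2$ can be improved, on any $d$-ary tree; see the Appendix.
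\end{remark}

\section{The case of a single branch}

\subsection{The functional $F$}
In this section $\beta\in\R^n$ and $h$ is a profile. We write $F_k$ for the value \eqref{def-F} of the first $k$ coordinates of $\beta$ and $h$.

\begin{lemma}\label{lem-basic}
The number $F(\beta;h)$ is non-decreasing in $h$. Moreover:
\begin{itemize}
\item[(i)] $F_k\le F_n\le F_k+\big(2h_n\sum_{j>k}\beta_j^2\big)^{1/2}$ for $0\le k\le n$;
\item[(ii)] $F(\beta;h+y)\le F(\beta;h)+\sqrt{2y}\,\|\beta\|$ for every constant $y\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The monotonicity is clear, and (i) follows from the definition and the Cauchy--Schwarz inequality. For (ii), let $a$ be $(h+y)$-admissible and put $e_k=\frac12\sum_{j\le k}a_j^2$. Define $a'$, with the same signs as $a$, by $\frac12\sum_{j\le k}(a_j')^2=(e_k-y)^+$. Then $a'$ is $h$-admissible and $|a'_k|\le|a_k|$. Hence $\|a-a'\|^2\le\|a\|^2-\|a'\|^2\le2y$.
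\end{proof}

The next lemma says that lowering $h_k$ by a multiple of $h_k^{1/3}$ costs only $O(\|\beta\|)$. This is why the error in Theorem \ref{thm-main} is additive.

\begin{lemma}\label{lem-damp}
Let $K\ge1$, let $a$ be $h$-admissible, and put $\varepsilon_k=\min(1,Kh_k^{-2/3})$ and $a_k'=(1-\varepsilon_k)a_k$. Then
\[
\frac12\sum_{j\le k}(a'_j)^2\le\big(h_k-Kh_k^{1/3}\big)^+\quad(k\le n),\qquad \beta\cdot a'\ge\beta\cdot a-5K\,R(\beta;h),
\]
and $\sum_k\beta_k^2\varepsilon_k^2\le4K^2R(\beta;h)^2$. In particular, if $g$ is a profile with $g_k\ge h_k-Kh_k^{1/3}$ for all $k$, then
\begin{equation}\label{stability}
F(\beta;h)\le F(\beta;g)+5K\|\beta\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\varepsilon_k$ is non-increasing, $\frac12\sum_{j\le k}(a_j')^2\le(1-\varepsilon_k)h_k$, which is the first claim. Next, $\varepsilon_k\le2K(1+h_k)^{-2/3}$, and this gives the bound on $\sum_k\beta_k^2\varepsilon_k^2$. With $e_k=\frac12\sum_{j\le k}a_j^2\le h_k$, we have for $p>0$
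\[
\sum_k\frac{a_k^2}{(1+h_k)^p}\le2\sum_k\frac{e_k-e_{k-1}}{(1+e_k)^p}\le2\int_0^{h_n}\frac{ds}{(1+s)^p}.
\]
The right side is at most $6$ for $p=4/3$, and at most $6(1+h_n)^{1/3}$ for $p=2/3$. Using the Cauchy--Schwarz inequality with each of these two exponents, we get
\[
\sum_k|\beta_ka_k|\varepsilon_k\le2K\sum_k\frac{|\beta_ka_k|}{(1+h_k)^{2/3}}\le2\sqrt6\,K\,R(\beta;h)\le5K\,R(\beta;h).
\]
Finally, $a'$ is $g$-admissible for any $g$ as in the statement, whence \eqref{stability}.
\end{proof}

\subsection{Two Gaussian estimates}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. The first estimate will serve for the upper bound and the second for the lower bound.

\begin{lemma}\label{lem-barrier}
Let $\beta\ne0$ and $x>0$. Let $\mathcal K$ be the set of $z\in\R^n$ such that $\beta\cdot z>F_n+x$ and
\[
\sum_{j\le k}\beta_jz_j\le F_k+x\quad\text{for all $k$ with }h_k<h_n.
\]
Then $\gamma_n(\mathcal K)\le\frac12\exp\big(-h_n-x^2/(2\|\beta\|^2)\big)$.
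\end{lemma}

\begin{proof}
Put $y=x^2/(2\|\beta\|^2)$, and suppose that some $z\in\mathcal K$ has $\frac12\|z\|^2\le h_n+y$. By Lemma \ref{lem-basic}(ii), $z$ is not $(h+y)$-admissible. Let $k$ be the largest index with $\frac12\sum_{j\le k}z_j^2>h_k+y$. Necessarily $h_k<h_n$. Replace $z_1,\dots,z_k$ by a maximizer for $F_k$. For every $m\ge k$ this lowers $\frac12\sum_{j\le m}z_j^2$ by more than $y$, so the new vector is $h$-admissible. Its scalar product with $\beta$ is at least $\beta\cdot z-x>F_n$, a contradiction.

Thus the convex set $\mathcal K$ misses the centered ball of radius $r=\sqrt{2(h_n+y)}$. It is therefore contained in a half-space at distance $r$ from the origin, whose measure is at most $\frac12e^{-r^2/2}$.
\end{proof}

A shifted Gaussian vector has an unbounded density with respect to $\gamma_n$. We make the density bounded by confining its logarithm to a tube of width $h^{1/3}$. Tubes of this width are a standard device for branching random walks; see \cite{FZ2,Mallein}.

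\begin{lemma}\label{lem-tilt}
Let $h_1\ge1$ and let $a$ be $h$-admissible. There is a random vector $Y\in\R^n$ such that $\beta\cdot Y\ge\beta\cdot a$ almost surely and, for every $k\le n$, the law of $(Y_1,\dots,Y_k)$ has a density with respect to $\gamma_k$ which is at most
\[
\exp\Big(\frac12\sum_{j\le k}a_j^2+35h_k^{1/3}\Big).
\]
\end{lemma}

\begin{proof}
For a Brownian motion $(B_s)$ and $r,T>0$,
\begin{equation}\label{small-ball}
\PP\Big(\sup_{s\le T}|B_s|\le r\Big)\ge\exp\Big(-\frac{\pi^2T}{8r^2}\Big).
\end{equation}
This follows by stopping the martingale $e^{\pi^2s/(8r^2)}\cos(\pi B_s/(2r))$ when $|B_s|=r$.

For $i\ge0$ let $J_i=\{k:2^i\le h_k<2^{i+1}\}$. We ignore empty blocks. Let $\Omega_i$ be the set of $z\in\R^{J_i}$ such that
\[
\max_{k\in J_i}\Big|\sum_{j\in J_i,\,j\le k}a_jz_j\Big|\le2^{i/3}\quad\text{and}\quad\sum_{j\in J_i}\beta_jz_j\ge0.
\]
The first condition is invariant under $z\mapsto-z$, and $\sum_{j\in J_i}a_j^2\le2^{i+2}$. By \eqref{small-ball}, the Gaussian measure of $\Omega_i$ is at least
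\[
\tfrac12\exp\big(-\tfrac{\pi^2}{2}2^{i/3}\big)\ge\exp(-6\cdot2^{i/3}).
\]
Let $\zeta$ have independent blocks, the $i$-th being a standard Gaussian vector conditioned on $\Omega_i$. Set $Y=a+\zeta$. Then $\beta\cdot Y\ge\beta\cdot a$.

Let $k\in J_i$ and $s=\sum_{i'=0}^i2^{i'/3}\le5h_k^{1/3}$. The density $f$ of $(\zeta_1,\dots,\zeta_k)$ with respect to $\gamma_k$ is at most $e^{6s}$, and it vanishes unless $\sum_{j\le k}a_jz_j\le s$. The density of $(Y_1,\dots,Y_k)$ with respect to $\gamma_k$ at the point $(a_j+z_j)_{j\le k}$ equals
\[
f(z)\exp\Big(\sum_{j\le k}a_jz_j+\frac12\sum_{j\le k}a_j^2\Big)\le\exp\Big(7s+\frac12\sum_{j\le k}a_j^2\Big).\qedhere
\]
\end{proof}

\section{General trees}

We shall use the following classical facts; see \cite[Section 7.1]{Ledoux} and \cite[Chapter 3]{LT}. Suppose that a countable centered Gaussian family is almost surely bounded. Then the supremum $\Delta$ of its standard deviations is finite, and its supremum $M$, with or without absolute values, is square integrable. Moreover
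\begin{equation}\label{concentration}
\Var M\le\Delta^2,\qquad\PP(M>\E M+t\Delta)\le e^{-t^2/2}\quad(t\ge0).
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{prop-upper}
Let $\nu$ be a measure of mass at most $1$ on $\TT$. Let $x>0$ be such that $V(w)\le x^2$ whenever $\nu(w)>0$. Then, with the convention $e^{-\infty}=0$,
\[
\PP\Big(S(u)>F_\nu(u)+Cx\text{ for some $u$ with }\nu(\TT_u)>0\Big)\le C\sum_w\nu(w)\,e^{-x^2/(2V(w))}.
\]
\end{proposition}

\begin{proof}
Discard the vertices with $\nu(\TT_u)=0$. The remaining ones satisfy $V(u)\le x^2$. Put $j(u)=\lfloor-\log\nu(\TT_u)\rfloor+1$ and $g_j=j+7\log j$. Define $\widetilde F(u)$ like $F_\nu(u)$, but with the profile $(g_{j(u_k)})_{k=1}^{|u|}$. Since $1+7\log j\le22g_j^{1/3}$, \eqref{stability} gives $\widetilde F(u)\le F_\nu(u)+Cx$.

Put $x_j=x(2-\frac1{j+1})$ for $j\ge0$. Call $u$ a \emph{crossing} if $S(u)>\widetilde F(u)+x_{j(u)}$, and a \emph{first crossing} if in addition no strict ancestor of $u$ is a crossing. It suffices to bound the probability that a first crossing exists.

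The set $U_j=\{u:j(u)\le j\}=\{u:\nu(\TT_u)>e^{-j}\}$ is finite. Indeed, if $\nu$ has mass less than $e^{-j}$ outside a finite set, then every $u\in U_j$ is an ancestor of a point of that set. Fix $j\ge1$ and a maximal element $\omega$ of $U_j$. Put
\[
\eta_j=\frac{(x_j-x_{j-1})^2}{2g_j}=\frac{x^2}{2g_jj^2(j+1)^2}.
\]
Split the chain $\{u\pless\omega:j(u)=j\}$ into pieces according to the value of $\lfloor V(u)/\eta_j\rfloor$. There are at most $1+x^2/\eta_j\le Cj^5$ pieces. As $j$ and $\omega$ vary, the pieces cover all the vertices.

Let $P$ be one of these pieces and let $q$ be its last vertex. If $V(q)=0$, then $P$ contains no crossing, so assume $V(q)>0$. Suppose that $u\in P$ is a first crossing and that $S(q)\ge S(u)$. By Lemma \ref{lem-basic}(i),
\[
S(q)>\widetilde F(u)+x_j\ge\widetilde F(q)-\sqrt{2g_j\eta_j}+x_j=\widetilde F(q)+x_{j-1}.
\]
Every $u'\pless q$ with $j(u')<j$ is a strict ancestor of $u$, so $S(u')\le\widetilde F(u')+x_{j-1}$. Hence the Gaussian vector on the branch of $q$ belongs to the set $\mathcal K$ of Lemma \ref{lem-barrier}, with $x_{j-1}\ge x$ in place of $x$.

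The events ``$u$ is a first crossing'', $u\in P$, are disjoint. Each is independent of the corresponding event $\{S(q)\ge S(u)\}$, whose probability is at least $\frac12$. Therefore
\[
\PP(P\text{ contains a first crossing})\le e^{-g_j}e^{-x^2/(2V(q))}\le j^{-7}\sum_{w\in\TT_\omega}\nu(w)e^{-x^2/(2V(w))},
\]
because $e^{-j}<\nu(\TT_\omega)$ and $V(q)\le V(w)$ on $\TT_\omega$. For fixed $j$ the sets $\TT_\omega$ are disjoint. Summing over $P$, $\omega$ and $j$ finishes the proof, since $\sum_jj^{5-7}<\infty$.
\end{proof}

\subsection{The lower bound}
We replace the variables on one branch, group after group, by the vector of Lemma \ref{lem-tilt}, in the manner of Lindeberg's method. If the process crosses a threshold for the first time after a given replacement, then it does so only in the subtree that this replacement affects.

\begin{proposition}\label{prop-lower}
Let $A\subset\TT$, let $b:A\to\R$, and put $\EE=\{w\in A:S(w)>b(w)\}$. Let $v\in A$ have branch $v_1,\dots,v_n$, and put $\beta_k=\alpha(v_k)$. Suppose that $t\ge1$ and a profile $h$ satisfy
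\[
\PP(\EE=\emptyset)\ge e^{-t},\qquad\PP(\emptyset\ne\EE\subset\TT_{v_k})\le e^{-h_k}\quad\text{whenever }V(v_k)>0.
\]
Then $F(\beta;h)\le b(v)+Ct^{3/2}R(\beta;h)$.
\end{proposition}

\begin{proof}
Write $R=R(\beta;h)$. Let $a$ be a maximizer for $F(\beta;h)$, and let $a'$ be given by Lemma \ref{lem-damp} with $K=40t$. Put
\[
J=\{k:V(v_k)>0,\ h_k>(40t)^{3/2}\},\qquad W=\sum_{k\notin J}\beta_kZ(v_k).
\]
The set $J$ is a final segment of $\{1,\dots,n\}$, possibly empty. If $k\notin J$, then $\beta_k=0$ or $\varepsilon_k=1$. Hence $\beta_ka'_k=0$ for such $k$, and Lemma \ref{lem-damp} gives
\[
\Var W\le(80tR)^2,\qquad\beta\cdot a'\ge F(\beta;h)-200tR.
\]
It is therefore enough to prove that
\begin{equation}\label{lower-goal}
\beta\cdot a'\le b(v)+2\sqrt{t\Var W}.
\end{equation}

Apply Lemma \ref{lem-tilt} to the restrictions of $\beta$, $h$ and $a'$ to $J$. We obtain $(Y_k)_{k\in J}$, which we take independent of $Z$, with $\sum_{k\in J}\beta_kY_k\ge\beta\cdot a'$. For $k\in J$, the density of $(Y_j)_{j\in J,\,j\le k}$ with respect to the Gaussian measure is at most
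\begin{equation}\label{density}
\exp\big(h_k-40th_k^{1/3}+35h_k^{1/3}\big)\le\exp\big(h_k-5th_k^{1/3}\big).
\end{equation}
For an integer $m\ge0$, let $Z^{(m)}$ be the family obtained from $Z$ on replacing $Z(v_k)$ by $Y_k$ for all $k\in J$ with $h_k<m+1$. Let $\EE_m$ be the set $\EE$ computed from $Z^{(m)}$. Since $40^{3/2}>100$, we have $Z^{(m)}=Z$ for $m<100$. For large $m$ the set $\EE_m$ no longer changes, and we call it $\EE_\infty$.

Suppose that $\EE_{m-1}=\emptyset$ and $\EE_m\ne\emptyset$. Then $\{k\in J:m\le h_k<m+1\}$ is non-empty. Let $p$ and $q$ be its first and last elements; they are not random. The families $Z^{(m-1)}$ and $Z^{(m)}$ give the same sum $S(w)$ for every $w\notin\TT_{v_p}$. Hence $\emptyset\ne\EE_m\subset\TT_{v_p}$. The law of $Z^{(m)}$ has a density with respect to the law of $Z$, and this density is bounded by \eqref{density} with $k=q$. Consequently
\[
\PP(\EE_{m-1}=\emptyset,\ \EE_m\ne\emptyset)\le\exp\big(h_q-5th_q^{1/3}\big)\,e^{-h_p}\le\exp\big(1-5tm^{1/3}\big).
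\]
For $m\ge100$ we have $5tm^{1/3}\ge t+4m^{1/3}\ge t+4\log m$. Summing over $m$ gives
\begin{equation}\label{telescope}
e^{-t}\le\PP(\EE=\emptyset)\le\PP(\EE_\infty=\emptyset)+e^{1-t}\sum_{m\ge100}m^{-4}\le\PP(\EE_\infty=\emptyset)+\tfrac12e^{-t}.
\end{equation}

After all the replacements, the sum at $v$ is at least $W+\beta\cdot a'$. If \eqref{lower-goal} were false, then $\EE_\infty=\emptyset$ would force $W<-2\sqrt{t\Var W}$. This event has probability at most $e^{-2t}<\frac12e^{-t}$, which contradicts \eqref{telescope}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-main} and Corollaries \ref{cor-dual} and \ref{cor-unif}}
As in \cite{LL}, we sort the vertices by the dyadic size of $\sigma$. Put $\kappa(w)=\lfloor\log_2|\sigma(w)|\rfloor$, with $\kappa(w)=-\infty$ if $\sigma(w)=0$. The measure in the lower bound is a variant of the law of the location of the maximum, whose use goes back to Fernique \cite{F76}.

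\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\Delta=0$, then $\Gamma=M^*=0$. So let $\Delta>0$.

Assume first that $\Delta$ and $\Gamma$ are finite. Fix $t\ge1$ and a measure $\mu$ with $\sup_v|\sigma(v)|F_{\mu^v}(v)\le\Gamma+\Delta$. For $k\in\mathbb Z$ let $\nu_k$ be the restriction of $\mu$ to $\{\kappa\ge k\}$. Since $V(w)\le\Delta^24^{-\kappa(w)}$, Proposition \ref{prop-upper} applies to $\nu_k$ with $x=t\Delta2^{-k}$. The probabilities of the exceptional events add up to at most
\[
C\sum_{w:\,\sigma(w)\ne0}\mu(w)\sum_{k\le\kappa(w)}\exp\big(-\tfrac12t^24^{\kappa(w)-k}\big)\le Ce^{-t^2/2}.
\]
Let $\sigma(v)\ne0$ and $k=\kappa(v)-1$. Then $\mu^v\le\nu_k$ and $|\sigma(v)|\le2^{k+2}$. Outside the exceptional events we thus have
\[
|\sigma(v)|S(v)\le|\sigma(v)|F_{\nu_k}(v)+Ct\Delta\le|\sigma(v)|F_{\mu^v}(v)+Ct\Delta\le\Gamma+Ct\Delta.
\]
The same holds for $-S$. Hence $\PP(M^*>\Gamma+Ct\Delta)\le Ce^{-t^2/2}$ for all $t\ge1$. This proves almost sure boundedness and the last inequality of \eqref{main-bound}.

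Conversely, assume that $G$ is almost surely bounded. Then $\Delta$ and $m=\E M^++2\Delta>0$ are finite. By \eqref{concentration}, the random set
\[
\mathcal X=\{w:|\sigma(w)|S(w)>m\}
\]
is non-empty with probability at most $e^{-2}$. Fix an enumeration of $\TT$. On the event that $\mathcal X\ne\emptyset$ and $\kappa$ is bounded above on $\mathcal X$, let $\tau$ be the first vertex of $\mathcal X$ at which $\kappa|_{\mathcal X}$ is maximal. Since $\sum_w\PP(\tau=w)\le e^{-2}<1$, there is a probability measure $\mu$ charging every vertex with $\mu(w)\ge\PP(\tau=w)$ for all $w$.

Fix $v\ne\rho$ with $\sigma(v)\ne0$. Take $A=\{\kappa\ge\kappa(v)\}$ and $b=m/|\sigma|$, so that $\EE=\mathcal X\cap A$ and $\PP(\EE=\emptyset)\ge e^{-1}$. Let $u\pless v$ with $V(u)>0$, and suppose that $\emptyset\ne\EE\subset\TT_u$. On $\TT_u$ we have $|\sigma|\le\Delta/\sqrt{V(u)}$, and off $A$ we have $\kappa<\kappa(v)$. So $\tau$ is defined and lies in $\EE\subset A\cap\TT_u$. As $|\sigma|\ge|\sigma(v)|/2$ on $A$, it follows that
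\[
\PP(\emptyset\ne\EE\subset\TT_u)\le\mu(A\cap\TT_u)\le\mu^v(\TT_u).
\]
Proposition \ref{prop-lower} with $t=1$ now gives $F_{\mu^v}(v)\le m/|\sigma(v)|+C\sqrt{V(v)}$. Therefore $\Gamma\le m+C\Delta\le\E M^++C\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dual}]
We may assume $\Delta>0$. Let $\tau$ maximize $S$ on a finite set of vertices, and let $\nu$ be its law. Proposition \ref{prop-upper} with $x=t\Delta$ gives $\PP(S(\tau)>F_\nu(\tau)+Ct\Delta)\le Ce^{-t^2/2}$ for $t\ge1$. Hence $\E S(\tau)\le\Gamma_*+C\Delta$. Exhausting $\TT$, we get $\E M^+\le\Gamma_*+C\Delta$. If $\Gamma_*<\infty$, then $S$ is almost surely bounded by symmetry, and Theorem \ref{thm-main} yields $\Gamma\le\Gamma_*+C\Delta$.

Next, let $\nu$ be any finitely supported probability measure and let $\mu$ be as in \eqref{def-Gamma}. For $v$ in the support of $\nu$, put
\[
y(v)=\max_{u\pless v}\log\frac{\mu(\TT_u)}{\nu(\TT_u)}\ge0.
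\]
Summing over the minimal vertices $u$ with $\nu(\TT_u)<e^{-s}\mu(\TT_u)$ shows that $\nu(y>s)\le e^{-s}$. By Lemma \ref{lem-basic}(ii), $F_\nu(v)\le F_\mu(v)+\Delta\sqrt{2y(v)}$. Integrating against $\nu$ gives $\Gamma_*\le\Gamma+\sqrt2\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-unif}]
Let $M_N^*$ correspond to the truncated weight. Then $M_N^*\le\Sigma_N\le2M_N^*$ and $\Delta_N\le\|M_N^*\|_{L^2}$. By Theorem \ref{thm-main}, (2) is equivalent to $\Gamma_N+\Delta_N\to0$. Property (3) says that the non-increasing sequence $\Sigma_N$ tends to $0$ almost surely, so (2) implies (3). If (3) holds, then $\Sigma_1<\infty$ almost surely, by local finiteness. This gives (1) and $\E\Sigma_1^2<\infty$, and (2) follows by dominated convergence.
\end{proof}

\section{Radial weights}

From now on $\TT$ is locally finite and without leaves, and the weights are radial. We take $\sigma\equiv1$ except in the proof of Corollary \ref{cor-two}.

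\subsection{Proofs of Theorem \ref{thm-sym} and Corollary \ref{cor-two}}
The second inequality below is an instance of a standard entropy bound; compare \cite{RZ}.

\begin{lemma}\label{lem-radial}
Let $\tau$ be a random ray through a vertex of generation $n$ at which $M_n$ is attained, and let $\nu$ be its law. Then
\[
\E M_n\le F\big(\alpha^{(n)};(\log N_k)_{k=1}^n\big),\qquad\E M_n\le\sum_{k\le n}|\alpha_k|\sqrt{2H_k(\nu)}.
\]
If $\alpha_k=0$ for $k>n$, then $\E M^*\le4\E M_n+2\|\alpha\|$.
\end{lemma}

\begin{proof}
Put $a_k=\E Z(\tau_k)$, so that $\E M_n=\sum_{k\le n}\alpha_ka_k$. For every $k\le n$,
\[
\sum_{j\le k}a_j^2=\E\sum_{j\le k}a_jZ(\tau_j)\le\E\max_{|u|=k}\sum_{j\le k}a_jZ(u_j)\le\Big(2\log N_k\sum_{j\le k}a_j^2\Big)^{1/2}.
\]
So $a$ is admissible for the profile $(\log N_k)$, which proves the first inequality.

For an event $E$ of probability $p>0$, Jensen's inequality gives $\exp(\lambda\E[Z(u)\mid E])\le e^{\lambda^2/2}/p$ for all real $\lambda$. Hence $|\E[Z(u)\mid E]|\le\sqrt{2\log(1/p)}$. Take $E=\{\tau_k=u\}$ and average over $u$. By concavity, $|a_k|\le\sqrt{2H_k(\nu)}$, which proves the second inequality.

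Finally, $(S(v))_{|v|=n}$ is the sum of the $n$ independent symmetric vectors $(\alpha_kZ(v_k))_{|v|=n}$. L\'evy's inequality \cite[Proposition 2.3]{LT} gives $\E M^*\le2\E\max_{|v|=n}|S(v)|$. For a fixed $w$ with $|w|=n$,
\[
\max_{|v|=n}|S(v)|\le|S(w)|+\max_{|v|=n}\big(S(v)-S(w)\big)+\max_{|v|=n}\big(S(w)-S(v)\big),
\]
and the right side has expectation at most $\|\alpha\|+2\E M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
The upper bound is in Lemma \ref{lem-radial}. For the lower bound, write $F$ and $R$ for the two quantities in \eqref{sym-bound}. In Proposition \ref{prop-lower} let $A$ be the $n$-th generation and let $b$ be a constant. For $k\le n$, the $N_k$ events $\{\emptyset\ne\EE\subset\TT_u\}$, $|u|=k$, are disjoint and equally likely. So each has probability at most $1/N_k=e^{-h_k}$. Thus $\PP(M_n\le b)\ge e^{-t}$ implies $b\ge F-Ct^{3/2}R$, and hence
\[
\PP\big(M_n<F-Ct^{3/2}R\big)\le e^{-t},\quad t\ge1.
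\]
Integration gives $\E(F-M_n)^+\le CR$. On the $d$-ary tree $h_k=k\log d$, and $R\le Cn^{1/3}\max_{k\le n}|\alpha_k|$ because $\sum_{k\le n}k^{-2/3}\le3n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-two}]
We may assume $\alpha\not\equiv0$. Note that $\|\alpha^{(n)}\|\le\Lambda_n(\alpha)$, so $\Delta\le\Lambda$. By scaling,
\[
F\big(\alpha^{(n)};(k\log d)_{k=1}^n\big)=\sqrt{2\log d}\,\Lambda_n(\alpha).
\]

Suppose that $G$ is almost surely bounded. The tree contains a $D_{min}$-ary subtree with the same root, and $\E M^*\ge|\sigma_n|\E M_n$. Theorem \ref{thm-sym} therefore gives the first inequality of \eqref{two-bound}, and so $\Lambda<\infty$.

Suppose that $\Lambda<\infty$. Then $\sigma$ is bounded. Replace $\sigma_n$ by $\sup_{m\ge n}|\sigma_m|$. This does not decrease $M^*$. It changes neither $\Lambda$ nor $\Delta$, since $\Lambda_n(\alpha)$ and $\|\alpha^{(n)}\|$ are non-decreasing in $n$. So we may assume that $\sigma$ is non-negative and non-increasing. Take
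\[
\mu(v)=\frac{1}{(|v|+1)(|v|+2)N_{|v|}}.
\]
Then $\mu^v(\TT_{v_k})\ge\mu(v_k)$, so $-\log\mu^v(\TT_{v_k})\le k\log D_{max}+2\log(k+2)$. By \eqref{stability} with a numerical $K$, we get $\Gamma\le\sqrt{2\log D_{max}}\,\Lambda+C\Delta$. Theorem \ref{thm-main} gives boundedness and the rest of \eqref{two-bound}. By \eqref{Lambda-Q} and $\|\alpha^{(n)}\|\le Q(\alpha^{(n)})$, the condition $\Lambda<\infty$ is the one stated.
\end{proof}

\subsection{Proof of Theorem \ref{thm-class}}
For $j\ge0$ let $I_j=\{n\ge1:2^j\le\ell_n<2^{j+1}\}$. We consider only those $j$ for which this interval is non-empty, and we put
\[
n_j=\min I_j,\qquad s_j=\Big(\sum_{k\in I_j}\alpha_k^2\Big)^{1/2},\qquad B(\alpha)=\sum_j2^{j/2}s_j.
\]
Since $\ell_n$ is non-decreasing,
\begin{equation}\label{Q-integral}
Q_\TT(\alpha)=\int_0^\infty\Big(\sum_{k:\,\ell_k\ge r^2}\alpha_k^2\Big)^{1/2}dr.
\end{equation}
The integrand is at most $\sum_js_j\mathbf 1(r^2<2^{j+1})$, and it is at least $s_j$ when $2^{j-1}<r^2\le2^j$. Hence
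\[
(1-2^{-1/2})B(\alpha)\le Q_\TT(\alpha)\le\sqrt2\,B(\alpha).
\]

\begin{lemma}\label{lem-closed}
Let $P_1,P_2$ be two of the functionals $\E M^*$, $B$, $Q$ of the sequence $\alpha$. Suppose that $P_1(\alpha)<\infty$ implies $P_2(\alpha)<\infty$ for all $\alpha\in\ell^2$. Then there is a constant $K$ such that $P_2\le KP_1$ on non-negative finitely supported sequences.
\end{lemma}

\begin{proof}
On non-negative sequences the three functionals are homogeneous, countably subadditive and at least $\|\alpha\|/2$. They are also monotone; for $\E M^*$ this is the contraction principle \cite[Section 4.2]{LT}. If the conclusion failed, there would be non-negative sequences $\alpha^i$ with $P_1(\alpha^i)\le2^{-i}$ and $P_2(\alpha^i)\ge i$. Their sum $\alpha\in\ell^2$ would have $P_1(\alpha)\le1$ and $P_2(\alpha)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
(a) If $a$ is admissible for the profile $(\log N_k)$, then $\sum_{k\in I_j}a_k^2\le2^{j+2}$. By Lemma \ref{lem-radial}, $\E M_n\le2B(\alpha)$ for all $n$. The same lemma and monotone convergence give $\E M^*\le10B(\alpha)$. By \eqref{concentration}, $\|M^*\|_{L^2}\le11B(\alpha)$. Apply this to the sequences $(\alpha_k\mathbf 1(k\ge N))_k$, on which $B$ tends to $0$ by dominated convergence. We obtain (2), and Corollary \ref{cor-unif} gives (1) and (3).

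\smallskip
(b) \emph{Sufficiency of \eqref{regular}.} Let $c>0$ satisfy $1+H_n(\nu)\ge3c\ell_n$ for all $n\ge1$, and assume (1). By Theorem \ref{thm-main} there is $\mu$ with $L=\sup_vF_\mu(v)<\infty$. Let $p_n$ be the $\nu$-measure of the set of rays with $\mu(\TT_{\xi_n})\le e^{-c\ell_n}$. At most $e^{c\ell_n}$ vertices $u$ of generation $n$ have $\mu(\TT_u)>e^{-c\ell_n}$. Conditioning on whether $\xi_n$ is one of them gives
\[
H_n(\nu)\le\log2+c\ell_n+p_n\ell_n.
\]
Hence $p_n\ge c$ as soon as $\ell_n\ge2/c$.

Call $j$ \emph{good} for the ray $\xi$ if $-\log\mu(\TT_{\xi_{n_j}})\ge c2^j$. Put $a_k=\sqrt{c2^j}\,\alpha_k/s_j$ if $k\in I_j$ with $j$ good and $s_j>0$, and put $a_k=0$ otherwise. If $j$ is the last good index with $n_j\le k$, then
\[
\frac12\sum_{i\le k}a_i^2\le\frac c2\sum_{i\le j}2^i\le c2^j\le-\log\mu(\TT_{\xi_k}).
\]
If there is no such index, the left side is $0$. So every initial segment of $a$ is admissible along $\xi$, and $\sqrt c\sum_{j\text{ good}}2^{j/2}s_j\le L$. Integrating against $\nu$, we get
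\[
c^{3/2}\sum_{j:\,2^j\ge2/c}2^{j/2}s_j\le L.
\]
Since $\alpha\in\ell^2$, it follows that $B(\alpha)<\infty$.

\emph{Necessity of \eqref{regular}.} If $\ell_n$ is bounded, then \eqref{regular} is trivial, so let $\ell_n\to\infty$. By Lemma \ref{lem-closed}, $B\le K\,\E M^*$ on non-negative finitely supported sequences. Choose $j_0$ with $2^{j_0/2}\ge4K$. Let $\mathcal J$ be a finite set of indices $j\ge j_0$, and let $(p_j)_{j\in\mathcal J}$ be a probability vector. Put $\alpha_{n_j}=p_j2^{-j/2}$ for $j\in\mathcal J$, and $\alpha_k=0$ otherwise. Then $B(\alpha)=1$ and $\|\alpha\|\le1/(4K)$. Lemma \ref{lem-radial}, with $n=\max_{j\in\mathcal J}n_j$, provides a measure $\nu$ such that
\[
\frac1{8K}\le\E M_n\le\sum_{j\in\mathcal J}p_j\sqrt{2\cdot2^{-j}H_{n_j}(\nu)}\le\Big(2\sum_{j\in\mathcal J}p_j2^{-j}H_{n_j}(\nu)\Big)^{1/2}.
\]
With $c=1/(128K^2)$, we have shown that
\[
\min_p\max_\nu\sum_{j\in\mathcal J}p_j2^{-j}H_{n_j}(\nu)\ge c.
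\]
Both $p$ and $\nu$ range over compact convex sets, the latter in the weak topology. The sum is continuous, linear in $p$ and concave in $\nu$. By the minimax theorem \cite{Sion}, the minimum and the maximum can be exchanged. So one measure $\nu$ satisfies $H_{n_j}(\nu)\ge c2^j$ for all $j\in\mathcal J$. By compactness, one measure does so for all $j\ge j_0$. As $H_n(\nu)$ is non-decreasing in $n$, we get $H_n(\nu)\ge c\ell_n/2$ whenever $\ell_n\ge2^{j_0}$. For the other $n$ the ratio in \eqref{regular} is at least $2^{-j_0}$.

\smallskip
(c) Since $H_n(\nu)\le\log N_n$, condition \eqref{exact-class} holds if and only if \eqref{regular} holds and $\ell_n/n$ is bounded above and away from $0$. With $k$ in place of $\ell_k$, the integral \eqref{Q-integral} lies between $Q(\alpha)/2$ and $Q(\alpha)$. So whenever $\ell_n$ is comparable to $n$, the functional $Q_\TT$ is comparable to $Q$. Under \eqref{exact-class}, parts (a) and (b) and Corollary \ref{cor-unif} therefore show that (1), (2), (3) and $Q(\alpha)<\infty$ are equivalent.

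Conversely, suppose that (1) is equivalent to $Q(\alpha)<\infty$ for all $\alpha\in\ell^2$. By Lemma \ref{lem-closed}, $\E M^*$ and $Q$ are comparable on the sequences $\alpha_k=\mathbf 1(k=n)$, uniformly in $n$. For these sequences $Q$ has order $\sqrt n$. On the other hand $M^*$ is the largest modulus of $N_n$ independent standard Gaussian variables, so $\E M^*$ has order $\sqrt{\ell_n}$. Hence $\ell_n$ is comparable to $n$, and $Q_\TT$ to $Q$. Part (b) now gives \eqref{regular}, and \eqref{exact-class} follows.
\end{proof}

\section{Appendix: Proofs of \eqref{F-explicit}, \eqref{Lambda-Q} and Remark \ref{rem-constants}}

\emph{Formula \eqref{F-explicit}.} Since $h$ is non-decreasing, deleting a coordinate with $\beta_k=0$ changes neither side. So assume that all $\beta_k\ne0$. On $[V_{k-1},V_k]$ the function $\varphi$ is affine, with slope $\lambda_k^2/2$, where $0\le\lambda_1\le\dots\le\lambda_n$. Put $\lambda_{n+1}=\infty$. Then $\varphi(V_k)=h_k$ whenever $\lambda_k<\lambda_{k+1}$. The vector $(\lambda_k\beta_k)$ is $h$-admissible, and its scalar product with $\beta$ is $\sum_k\lambda_k\beta_k^2$, which is the right side of \eqref{F-explicit}.

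Now let $a$ be any $h$-admissible vector. If $\lambda_p=0<\lambda_{p+1}$, then $h_p=0$ and $a_1=\dots=a_p=0$. Discarding these coordinates, we may assume $\lambda_1>0$. With $e_k=\frac12\sum_{j\le k}a_j^2$, summation by parts gives
\[
\sum_k\frac{a_k^2}{2\lambda_k}=\sum_ke_k\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big)\le\sum_k\varphi(V_k)\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big)=\frac12\sum_k\lambda_k\beta_k^2.
\]
It remains to use $\beta_ka_k\le\frac12\lambda_k\beta_k^2+a_k^2/(2\lambda_k)$.

\smallskip
\emph{Inequalities \eqref{Lambda-Q}.} For non-increasing positive sequences these are inequalities of the classical Copson--Stechkin type. In general, we may drop trailing zeros and assume $\alpha_n\ne0$. Put $q_k=(\sum_{j=k}^n\alpha_j^2)^{1/2}$ and $Q=Q(\alpha^{(n)})=\sum_{k\le n}q_k/\sqrt k$.

Let $a_k=\frac12\alpha_k\sum_{l\le k}1/(q_l\sqrt l)$. Then $\sum_k\alpha_ka_k=Q/2$. The triangle inequality gives $(\sum_{j\le k}a_j^2)^{1/2}\le\frac12\sum_{l\le k}l^{-1/2}\le\sqrt k$. Hence $\Lambda_n(\alpha)\ge Q/2$.

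For the upper bound, suppose that $\sum_{j\le k}a_j^2\le k$ for all $k\le n$. The sequence $\lambda_k=\sqrt k/q_k$ is increasing, so summation by parts gives $\sum_ka_k^2/\lambda_k\le\sum_k1/\lambda_k=Q$. Also
\[
\frac12\sum_k\lambda_k\alpha_k^2\le\sum_k\sqrt k\,(q_k-q_{k+1})=\sum_k(\sqrt k-\sqrt{k-1})q_k\le\frac Q2+q_1,
\]
because the non-negative numbers $\sqrt k-\sqrt{k-1}-1/(2\sqrt k)$ have sum at most $1$. From $\alpha_ka_k\le\frac12\lambda_k\alpha_k^2+a_k^2/(2\lambda_k)$ we conclude that $\Lambda_n(\alpha)\le Q+q_1$.

\smallskip
\emph{Optimality in Remark \ref{rem-constants}.} If $\alpha_k=\mathbf 1(k=n)$, then $\Lambda_n(\alpha)=\sqrt n$ and $Q(\alpha)=2\sqrt n+O(1)$. If $\alpha_k=k^{-1}\mathbf 1(k\le n)$, then $\Lambda_n(\alpha)\ge\sum_k\alpha_k\ge\log n$, while $q_k^2\le1/(k-\frac12)$ gives $Q(\alpha)\le\log n+C$. In both cases $\|\alpha\|\le2$. By \eqref{Lambda-Q} and \eqref{two-bound}, on the $d$-ary tree the ratio $\|M^*\|_{L^2}/Q(\alpha)$ tends to $\sqrt{\frac12\log d}$ in the first case and to $\sqrt{2\log d}$ in the second.

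\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi, \emph{Boundedness of discounted tree sums}, arXiv:2409.01048.

\bibitem{BK} A. Bovier and I. Kurkova, \emph{Derrida's generalised random energy models, I and II}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 439--480 and 481--495.

\bibitem{FZ1} M. Fang and O. Zeitouni, \emph{Branching random walks in time inhomogeneous environments}, Electron. J. Probab. \textbf{17} (2012), no. 67.

\bibitem{FZ2} M. Fang and O. Zeitouni, \emph{Slowdown for time inhomogeneous branching Brownian motion}, J. Stat. Phys. \textbf{149} (2012), 1--9.

\bibitem{F75} X. Fernique, \emph{R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes}, Lecture Notes in Math. 480, Springer, 1975, 1--96.

\bibitem{F76} X. Fernique, \emph{\'Evaluations de processus gaussiens compos\'es}, Lecture Notes in Math. 526, Springer, 1976, 67--83.

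\bibitem{HQW} Y. Han, Y. Qiu and Z. Wang, \emph{Boundedness of Gaussian random sums on trees}, arXiv:2107.04177.

\bibitem{Ledoux} M. Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{LL} M. Lifshits and W. Linde, \emph{Random Gaussian sums on trees}, Electron. J. Probab. \textbf{16} (2011), 739--763.

\bibitem{LP} R. Lyons and R. Pemantle, \emph{Random walk in a random environment and first-passage percolation on trees}, Ann. Probab. \textbf{20} (1992), 125--136.

\bibitem{Mallein} B. Mallein, \emph{Maximal displacement of a branching random walk in time-inhomogeneous environment}, Stochastic Process. Appl. \textbf{125} (2015), 3958--4019.

\bibitem{Ouimet} F. Ouimet, \emph{Maxima of branching random walks with piecewise constant variance}, arXiv:1509.08172.

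\bibitem{RZ} D. Russo and J. Zou, \emph{How much does your data exploration overfit? Controlling bias via information usage}, IEEE Trans. Inform. Theory \textbf{66} (2020), 302--323.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{T87} M. Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. \textbf{159} (1987), 99--149.

\bibitem{Zadik} I. Zadik, \emph{A Bayesian proof and interpretation of Talagrand's majorizing measure theorem}, arXiv:2605.30321.

\bibitem{Zhang} Z. Zhang, \emph{Boundedness of discounted branching random walks via generic chaining}, arXiv:2602.18919.

\end{thebibliography}

\end{document}
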